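\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}

\title{Complete annihilation by arbitrarily weak collisions\\ --A fold hidden at the drift point--}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nishiura, Teramoto and Ueda observed numerically that slow traveling pulses and spots of a three-component FitzHugh--Nagumo system can destroy each other without coming close. We prove that the partial differential equation has this property, in one and two space dimensions, and we follow the solution until it has returned to the background state. No spectral or numerical hypothesis is used. Near a point where the drift bifurcation meets a fold of standing pulses, we classify the symmetric collisions. They end in annihilation, in preservation, or in a pair of unstable traveling pulses, which play the role of the scattor. The boundary between annihilation and preservation is found explicitly to leading order, and in the plane it gives a critical angle of incidence. The classification is proved for the standard reduced form of the model. Annihilation and rebound in head-on collisions are also proved with all diffusion and time constants positive.
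\end{abstract}

\section{Introduction}

Traveling pulses and spots in dissipative media may rebound, merge or disappear when they meet. Numerical studies indicate that the outcome is decided by unstable solutions, called \emph{scattors}, whose stable manifolds separate the possible outputs \cite{NTU03}. Little of this picture has been proved, because a change in the number of pulses requires a large deformation.

The rigorous theory has two main parts. Well-separated pulses are described by finite-dimensional equations \cite{Ei,SW}, and near a drift bifurcation these show that slow pulses and spots rebound \cite{EMN02,EMN06}. Annihilation has been proved for fronts of scalar equations, by comparison \cite{FMN,Yag}, and has been treated in a sharp-interface limit of an excitable system \cite{CNW}. The first approach stops when the pulses lose their shape. The second does not cover systems of reaction-diffusion equations without a comparison principle.

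Nishiura, Teramoto and Ueda \cite{NTU} described a phenomenon that lies between the two. In the three-component FitzHugh--Nagumo (FHN) system of gas-discharge type \cite{BLSP}, stable pulses or spots that interact only through their tails can nevertheless vanish. They called this weakly-interaction-induced annihilation (WIIA). Their explanation uses an ODE, derived formally near a drift--Hopf point under assumptions checked numerically, and annihilation is defined as the divergence of an amplitude in that ODE. They assumed that the solution then goes to the background state. They suggested that a nearby saddle-node should be included to explain this, and they left the two-dimensional case and oblique collisions open.

Our goal is to prove WIIA for the PDE itself, from the incoming pulses to the final state. We find a parameter regime, in dimensions one and two, in which the following hold.
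\begin{itemize}
\item Stable pulses of arbitrarily small speed annihilate completely, although the solution stays arbitrarily small for all time in an arbitrarily wide strip between them.
\item Annihilation fills a wedge in the parameter plane. Its opening is explicit and depends on the angle of incidence.
\item At the transition to preservation, the solution converges to a scattor.
\end{itemize}
To our knowledge this is the first proof of complete annihilation by weak collision in a reaction-diffusion system. The hidden instability here is the saddle-node, and we do not prove the oscillatory scenario of \cite{NTU}; see Section \ref{sec:out}.

The large deformation is controlled by a Lyapunov functional, which exists exactly up to the drift point. We choose the fold so that the background is the only accessible steady state of lower energy. A pulse pushed over this fold must therefore disappear. A local analysis then decides which collisions push it over.

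Several ingredients are known. The location of the drift point is due to Or-Guil, Bode, Schenk and Purwins \cite{OBSP}. Lyapunov functionals of this kind for FHN systems appear in \cite{FR,CJM}, and variational constructions of standing pulses in \cite{CC}. The leading equation for the positions is that of \cite{EMN02,EMN06,BLSP}. A local reduction near a drift--saddle-node point was proposed in work of Ei cited in \cite[Sec.~3.2]{NTU}. Splitting a two-pulse solution into coupled one-pulse problems follows \cite{BST,Wr}, and we use the center manifold theorem of \cite{SSW}.

Section 2 states the results and treats the large deformation. Section 3 derives and analyzes the reduced equations and completes the proofs. Section 4 discusses what remains open. The appendices construct the fold and estimate the interaction.

\section{Model system and main results}

\subsection{Three-component FHN system near the drift point}

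Let $n\in\{1,2\}$; the word ``pulse'' includes planar spots. On $\R^n$ we consider
\begin{equation}\label{full}
\left\{\begin{aligned}
u_t&=\Delta u+u(1-u)(u-a)+k(u-v)-\beta w,\\
\tau v_t&=D_v\Delta v+u-v,\\
\theta w_t&=\kappa^{-2}\Delta w+u-w.
\end{aligned}\right.
\end{equation}
Subtracting $(1+a)/3$ from each component turns the first reaction term into $k_2u-u^3-k_3v-k_4w+k_1$, with $k_3=k$ and $k_4=\beta$. Thus \eqref{full} is the system of \cite{NTU}, with the background state moved to $0$. Throughout, $k>0$ is arbitrary, $\kappa>0$ is small depending on $k$, and
\[
\beta=\sqrt\kappa,\qquad \delta=0.9\,\kappa,\qquad \mu=k-1/\tau,\qquad K=(1-\kappa^{-2}\Delta)^{-1}.
\]
We first take $D_v=\theta=0$, a standard form of the model \cite{OBSP,NW,NX}. Then $w=Ku$, and $U=(u,v)$ solves
\begin{equation}\label{red}
u_t=\Delta u-au+g(u)-\beta Ku+k(u-v),\qquad \tau v_t=u-v,
\end{equation}
where $g(u)=(1+a)u^2-u^3$. This generates a smooth semiflow on $Y=H^1\times L^2$. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the $L^2$ norm and product, and $\|U\|_\delta=\|e^{\delta|x|}U\|_Y$. The letters $C$ and $b$ denote large and small positive constants. For $n=1$, radial means even.

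Let $W_a(u)=\int_0^us(1-s)(a-s)\,ds$ and
\[
E(u)=E_a(u)=\int\Big(\frac12|\nabla u|^2+W_a(u)+\frac\beta2uKu\Big)dx.
\]
With $p=u-v$, system \eqref{red} becomes
\begin{equation}\label{up}
u_t=-E'(u)+kp,\qquad p_t=-E'(u)+\mu p.
\end{equation}
Hence $H=E(u)+\frac k2\|p\|^2$ satisfies
\begin{equation}\label{H}
\dot H=-\|E'(u)\|^2+k\mu\|p\|^2.
\end{equation}
Standing pulses are critical points of $E$. At such a pulse, each spectral value $\ell$ of $E''$ gives the spectral values $\varsigma$ of the linearization with
\begin{equation}\label{char}
\varsigma^2+(\ell-\mu)\varsigma+\ell/\tau=0.
\end{equation}
Translations have $\ell=0$ and give $\varsigma=0,\mu$. So $\mu=0$ is the drift line.

Let $\mathcal A$ be the linearization of \eqref{red} at $0$. If $\kappa$, $|\mu|$ and $|a-\frac12|$ are small, then
\begin{equation}\label{lin}
\|e^{t\mathcal A}U\|_\delta\le Ce^{-bt}\|U\|_\delta,\qquad
\|e^{t\mathcal A}(f,0)\|_\delta\le Ct^{-1/2}e^{-bt}\|e^{\delta|x|}f\|.
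\end{equation}
Indeed, for $\beta=\mu=0$ and $a=\frac12$ the operator is sectorial, and it is stable by \eqref{char} with $\ell\ge\frac12$. Conjugation by a smoothed weight adds first-order terms of size $O(\delta)$. The term $\beta K$ is $O(\beta)$, because the kernel of $K$ satisfies $\int K(x)e^{\delta|x|}dx\le C$. The same proof works uniformly for the weights $e^{\delta\min(|x|,N)}$, $N\ge0$. In particular, $0$ is asymptotically stable in $Y$, uniformly in these parameters.

\subsection{Summary of the main results}

We shall find two families of traveling pulses, indexed by the unit direction of motion $e$: stable ones $\Phi^s_e$ (STP) and unstable ones $\Phi^u_e$ (UTP). Let $\cR$ be the reflection $x_1\mapsto-x_1$, and let $\mathbf e_1$ be the first coordinate vector. For $n=1$, take $\vartheta=0$ below and omit second coordinates.

\begin{definition}\label{def:col}
A \emph{symmetric collision} with angle $\vartheta\in[0,\pi/2)$ is a solution with $U(0)=(1+\cR)U_0(\cdot-h_0\mathbf e_1)$, where
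\[
\|U_0-\Phi^s_{(-\cos\vartheta,\sin\vartheta)}\|_\delta\le\mu^3,\qquad h_0\ge|\log\mu|/\alpha .
\]
Here $\alpha$ is the decay rate defined in Section \ref{sec:fold}. The head-on case is $\vartheta=0$.
\end{definition}

\begin{definition}
The outcome is \emph{annihilation} if $U(t)\to0$ in $Y$ as $t\to\infty$. It is \emph{preservation} if
\[
\|U(t)-(1+\cR)\Phi^s_{e'}(\cdot-X(t))\|_Y\to0
\]
for some $e'$ with $e'\cdot\mathbf e_1>0$ and some curve $X(t)$ whose velocity tends to that of $\Phi^s_{e'}$. It is \emph{critical} if the same holds with $\Phi^u_{e'}$.
\end{definition}

\begin{theorem}[Annihilation, preservation and the scattor]\label{main}
Let $n\in\{1,2\}$ and $k>0$, and let $\kappa$ be sufficiently small. There are $a_*\in(0,\frac12)$ and $A,B,c_*>0$ with the following property. Fix a compact interval $J\subset(-A,\infty)$, an angle $\vartheta_0<\pi/2$ and $\eps>0$. Let $\mu>0$ be sufficiently small, and let
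\[
1/\tau=k-\mu,\qquad a=a_*-\lambda\mu,\qquad \lambda\in J,\qquad 0\le\vartheta\le\vartheta_0 .
\]
Put $\lambda_*(\vartheta)=B\cos^2\vartheta-A\sin^2\vartheta$.
\begin{enumerate}
\item[(i)] System \eqref{red} has traveling pulses $\Phi^s_e,\Phi^u_e$ with speeds $(c_*+o(1))\sqrt\mu$. The first is exponentially stable in $Y$ modulo Euclidean motions. The second is unstable.
\item[(ii)] Every symmetric collision ends in annihilation, in preservation, or critically. In the last two cases $|e'-(\cos\vartheta,\sin\vartheta)|\le\eps$. In all cases the collision is weak:
\begin{equation}\label{weak}
\sup_{t\ge0}\|U(t)\|_{(H^1\times L^2)(\{|x_1|<|\log\mu|/(3\alpha)\})}\le\eps .
\end{equation}
\item[(iii)] The outcome is annihilation if $\lambda\le\lambda_*(\vartheta)-\eps$, and preservation if $\lambda\ge\lambda_*(\vartheta)+\eps$.
\item[(iv)] Suppose that $J\supset[\lambda_*-\eps,\lambda_*+\eps]$. Fix $\mu,\vartheta,h_0$, and let $U_0$ be the exact STP. The outcome is critical for some $\lambda_c$ with $|\lambda_c-\lambda_*|<\eps$. For $\lambda$ slightly below $\lambda_c$ the pulses rebound, separate, and then annihilate. The distance they reach tends to infinity as $\lambda\uparrow\lambda_c$.
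\end{enumerate}
\end{theorem}

To leading order, head-on collisions therefore annihilate in the wedge $-A\mu<a_*-a<B\mu$. Inside this wedge, planar spots annihilate below the critical angle $\vartheta_c$ and rebound above it, where
\[
\cos^2\vartheta_c=\frac{\lambda+A}{A+B}.
\]
The basin of $0$ is open, so each annihilating collision persists under sufficiently small asymmetric perturbations.

\begin{theorem}[All coefficients positive]\label{pos}
Fix $\lambda>-A$ with $\lambda\ne B$, and $\eps>0$. Let $\mu>0$ be sufficiently small, and then let $D_v,\theta>0$ be sufficiently small. System \eqref{full} has an orbitally asymptotically stable traveling pulse close to the STP. Consider head-on collisions of this pulse as in Definition \ref{def:col}, with the perturbation measured in the weighted $H^1$ norm of all three components, and even in $x_2$ if $n=2$.

If $\lambda<B$, then $(u,v,w)\to0$ in $H^1\times L^2\times L^2$. If $\lambda>B$, the pulses rebound and recede forever, keeping their shape up to an error $\eps$. In both cases \eqref{weak} holds.
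\end{theorem}

The mechanism is as follows. Motion moves a pulse away from the fold, by an amount $A\mu$ at full speed. The inhibitor tail of its partner moves it toward the fold. During the collision a fraction $V$ of the kinetic energy is stored in the interaction, and the distance to the fold becomes $\mu(\lambda+A(1-V)-BV)$. The largest value of $V$ is $\cos^2\vartheta$. The pulse is lost if this distance becomes negative.

\subsection{Existence of the fold and the destination of its unstable orbit}\label{sec:fold}

For $a_*$ close to $\frac12$, let $\alpha^2$ be the smaller root $t$ of $(a_*-t)(t-\kappa^2)=\beta\kappa^2$. Then $\kappa<\alpha=\kappa(1+O(\beta))$, so $\frac78\alpha<\delta<\alpha$.

\begin{proposition}\label{fold}
For small $\kappa$ there are $a_*<\frac12$, tending to $\frac12$ as $\kappa\to0$, and a radial critical point $Q\neq0$ of $E=E_{a_*}$ with the following properties.
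\begin{enumerate}
\item[(P1)] The operator $L=E''(Q)$ is nonnegative, and $0$ is isolated in its spectrum. Its kernel is spanned by the $\partial_iQ$ and a radial function $\varphi\ne0$ with $\ip{Q(1-Q)}{\varphi}=\|\varphi\|^2$.
\item[(P2)] The radial critical points near $(Q,a_*)$ form an analytic curve $(Q_z,a_*-\nu_0(z))$, where $z=\ip{Q_z-Q}{\varphi}/\|\varphi\|^2$. For some $a_0>0$ and some integer $m\ge1$,
\[
\nu_0(z)=a_0z^{2m}+O(z^{2m+1}).
\]
\item[(P3)] The path component $\mathcal C$ of $Q$ in $\{u\in H^1_{\rm rad}:E(u)\le E(Q)\}$ is bounded. Every sequence in $\mathcal C$ with $\|E'(u_j)\|\to0$ and $\limsup E(u_j)<E(Q)$ tends to $0$ in $H^1$.
\item[(P4)] The three numbers $\ip{\partial_1Q}{\partial_1\varphi}$, $T=\int e^{\alpha x_1}g(Q)\,dx$ and $T_\varphi=\int e^{\alpha x_1}g'(Q)\varphi\,dx$ are positive.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{appA}. We do not need to know that $m=1$. The constants of Theorem \ref{main} are
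\begin{equation}\label{AB}
c_*^2=\frac{k\|\partial_1Q\|^2}{\|\partial_1^2Q\|^2},\qquad
A=\frac{c_*^2\ip{\partial_1Q}{\partial_1\varphi}}{k\|\varphi\|^2},\qquad
B=\frac{c_*^2\|\partial_1Q\|^2\,T_\varphi}{k\|\varphi\|^2\,T}.
\end{equation}
Write $\bQ=(Q,Q)$ and $\bQ_z=(Q_z,Q_z)$. The next statement describes the large deformation.

\begin{proposition}\label{global}
Let $a=a_*$ and $\mu=0$. Every nonconstant radial solution of \eqref{red} that tends to $\bQ$ as $t\to-\infty$ tends to $0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By \eqref{H}, $E(u)\le H\le E(Q)$. So $u(t)$ stays in $\mathcal C$ and is bounded, and $\int\|E'(u)\|^2dt<\infty$. If $H$ were constant, \eqref{up} would give $p\equiv0$ and a constant solution. Hence $\lim_{t\to\infty}H<E(Q)$.

For fixed $t'>0$, \eqref{up} gives $u(t+t')-u(t)=kt'p(t)+o(1)$ in $L^2$ as $t\to\infty$. Thus $\limsup\|p\|\le C/t'$ for every $t'$, and $p\to0$. Choose $t_j\to\infty$ with $\|E'(u(t_j))\|\to0$. By (P3), $U(t_j)\to0$. The stability of $0$ finishes the proof.
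\end{proof}

\section{Reduction to ODEs and collision dynamics}

From now on $\kappa$ is fixed and $\nu=a_*-a$. The symbol $o(1)$ refers to $\mu\to0$ and is uniform in time, $\lambda$, $\vartheta$ and the initial data.

\subsection{Settings}

We use the following form of the center manifold theorem of \cite{SSW}. Consider a semilinear equation with sectorial linear part and smooth nonlinearity, equivariant under an isometric action of a finite-dimensional Lie group. Suppose that a relative equilibrium has compact isotropy, a smoothly embedded group orbit and no unstable spectrum. Suppose that its center space is finite-dimensional and separated from the remaining spectrum, and that the group acts smoothly on this space and on its spectral projection. Then near the orbit there is a group-invariant, locally invariant manifold of any prescribed finite smoothness, tangent to the center space. It contains all solutions that stay near the orbit for $t\le0$. The distance to it decays at a uniform exponential rate as long as a solution stays near the orbit.

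We apply this at $\bQ$, with the Euclidean group, adjoining $(\nu,\mu)$ as variables. By (P1) and \eqref{char}, the center space in $Y$ is $(\ker L)^2$, and the remaining spectrum lies in $\operatorname{Re}\varsigma\le-b$. The generalized eigenfunctions and their adjoints are smooth and decay exponentially, so the hypotheses hold. Call the manifold $\cM$.

Near the translates of $\bQ$, define $X\in\R^n$ and $z\in\R$ by
\[
\ip{v}{\nabla Q(\cdot-X)}=0,\qquad z=\ip{v-Q(\cdot-X)}{\varphi(\cdot-X)}/\|\varphi\|^2 .
\]
Then $\xi=(X,z)$ is a smooth function of $v\in L^2$, and
\begin{equation}\label{Dxi}
D\xi(Q)f=\Big(-\frac{\ip{f}{\nabla Q}}{\|\partial_1Q\|^2},\ \frac{\ip{f}{\varphi}}{\|\varphi\|^2}\Big).
\end{equation}
Put $(c,y)=D\xi(v)p/\tau$. Then $(X,c,z,y,\nu,\mu)$ are coordinates on $\cM$. By equivariance, the points of $\cM$ with $X=c=0$ are radial. If a forcing $f$ is added to the $u$-equation, we have exactly $\dot X=c$, $\dot z=y$ and
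\begin{equation}\label{exact}
(\dot c,\dot y)=\tau^{-2}D^2\xi(v)[p,p]+\tau^{-1}D\xi(v)\big[\mu p-E'(u)+f\big].
\end{equation}

\subsection{Derivation of the reduced system}

\begin{proposition}\label{nf}
After a change of coordinate $z\mapsto z+O(z^2)$, the flow on $\cM$ is $\dot X=c$, $\dot z=y$, $\dot c=\cF c$, $\dot y=\cG$, where
\begin{align*}
\cF&=\mu+F_1|c|^2+F_2y+F_3\cG,\\
\cG&=G_1(\nu-\nu_0(z))+G_2|c|^2-y\big[\nu_0'(z)+O(y^2+|c|^2+|\nu|+|\mu|+z^{2m})\big].
\end{align*}
All functions are smooth in $(|c|^2,z,y,\nu,\mu)$, and $G_1,G_2$ do not depend on $y$. At the origin, $F_1=-c_*^{-2}$, $G_1=k$ and $G_2=kAc_*^{-2}$.
\end{proposition}

\begin{proof}
The dependence on $c$ follows from $O(n)$ symmetry. By \eqref{exact} and the normalization of $\varphi$, we have $\cG_\nu(0)=k$. The equilibria $\bQ_z$ lie on $\cM$ for all small $\mu$. So for $c=y=0$, the function $\cG$ vanishes exactly when $\nu=\nu_0(z)$.

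At these equilibria \eqref{char} gives $\cF=\mu$ and $\cG_y=\mu-\ell(z)$, where $\ell(z)$ is the small radial eigenvalue of $E''(Q_z)$. Pairing $E''(Q_z)\partial_zQ_z=\nu_0'(z)Q_z(1-Q_z)$ with its eigenfunction gives $\ell(z)=(1+O(z))\nu_0'(z)$. Since $(|c|^2,y,\cG,z,\mu)$ are local coordinates, Taylor's formula gives the form of $\cF$. It also gives the form of $\cG$, except for a term $G_3(z)y^2$. We remove this term by replacing $z$ with $j(z)$, where $j''+G_3j'=0$, $j(0)=0$ and $j'(0)=1$.

To find $F_1(0)$ and $G_2(0)$, take $z=y=0$ and small $c\ne0$. Solve $\cF=\cG=0$ for $\mu,\nu=O(|c|^2)$. This gives a traveling wave. With $D=c\cdot\nabla$, it satisfies
\[
\tau D^2v+\mu\tau Dv+E'(u)=0,\qquad u=v-\tau Dv .
\]
By elliptic regularity, $v\to Q$ in $H^2$ as $c\to0$. Pairing with $Du$ gives $\mu\|Dv\|^2=\tau\|D^2v\|^2$, so $\mu\sim|c|^2/c_*^2$.

Tangency of $\cM$ gives $u=Q(\cdot-\tau c)+O(|c|^2)$. Since $L\varphi=0$, it follows that $\ip{E'(u)}{\varphi}=-\nu\|\varphi\|^2+O(|c|^3)$. Pairing the equation with $\varphi$ now gives $\nu\sim-A|c|^2/c_*^2$. These two relations determine the coefficients.
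\end{proof}

We write a symmetric collision as $U=U^R+U^L$, with $U^L=\cR U^R$ and $U^R(0)=U_0(\cdot-h_0\mathbf e_1)$. Here $U^R$ solves \eqref{red} with the forcing
\begin{equation}\label{f}
f=1_{\{x_1>0\}}\big[g(u^R+u^L)-g(u^R)-g(u^L)\big]
\end{equation}
added to the $u$-equation. Let $(X,c,z,y)$ be the coordinates of $U^R$, and put
\[
h=X_1,\qquad \varrho=\operatorname{dist}(U^R,\cM),\qquad c_0=c_*\sqrt\mu,\qquad Z=\mu^{1/(2m)}.
\]

\begin{proposition}\label{int}
There is a function $V(h)$, with $\mu V$ independent of $\mu$, such that
\[
\mu V(h)\sim C h^{-(n-1)/2}e^{-2\alpha h},\qquad dV/dh\sim-2\alpha V\qquad(h\to\infty),
\]
and such that the following holds. Let $h_\mu\sim|\log\mu|/(2\alpha)$ solve $V(h_\mu)=1$. For each $M$ there is $\rho_1>0$ such that, if $\mu$ is small, $Z\le\rho\le\rho_1$, and
\[
h\ge h_\mu-2,\qquad|z|\le\rho,\qquad|c|+|y|\le M\rho^m\qquad\text{on }[0,t],
\]
then at time $t$
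\begin{gather}
\dot c=\cF c+(1+o(1))\alpha c_0^2V(h)\mathbf e_1+R_1,\qquad \dot y=\cG-k\mu BV(h)+R_2,\label{forced}\\
|R_1|+|R_2|\lesssim Z^{3/4}\rho^{2m}e^{-\alpha(h-h_\mu)}+\mu^3e^{-bt},\label{R}\\
\varrho+|R_1|\lesssim\big(\mu Z^{-1/4}+\rho^m\mu^{7/8}\big)e^{-\alpha(h-h_\mu)}+\mu^3e^{-bt}.\label{rho}
\end{gather}
\end{proposition}

The proof is in Appendix \ref{appB}.

The terms $F_2y$ and $F_3\cG$ in $\cF$ are total derivatives to leading order. To remove them, let $F_2^0(z)$ be $F_2$ with its other arguments set to zero, and put
\[
q=\frac c{c_0}\exp\Big(-\int_0^zF_2^0-F_3(0)y\Big),\quad \iota=|q|^2,\quad z=Z\zeta,\quad
\omega=\sqrt{k\mu/Z},\quad s=\omega t,\quad\sigma=\frac{c_0}\omega .
\]
Both $\omega$ and $\sigma\asymp\sqrt Z$ tend to $0$, and $\mu/\omega$ is both $o(\omega)$ and $o(\sigma)$. Let $P(\zeta)=a_0\zeta^{2m}$. A prime on a dynamical quantity, including $V=V(h(s))$, now means $d/ds$.

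As long as $q,\zeta,\zeta'$ are bounded and $h\ge h_\mu-2$, we have $y^2=O(\mu Z)$ and $\cG=O(\mu)$. Hence $(F_2-F_2^0)y+(F_3-F_3(0))\cG=O(\mu Z)$. Propositions \ref{nf} and \ref{int}, with $\rho\asymp Z$, give
\begin{equation}\label{ode}
\left\{\begin{aligned}
h'&=\sigma(1+o(1))q_1,\\
q'&=\tfrac\mu\omega Nq+\sigma\alpha V\mathbf e_1+O(r),\\
\zeta''&=\Gamma-\tfrac\omega k\big(P_\zeta+o(1)\big)\zeta'+O(r),\qquad\Gamma=\Gamma_0(\zeta,\iota)-BV.
\end{aligned}\right.
\end{equation}
Here
\[
N(\zeta,\zeta',\iota)=1-\iota+o(1),\qquad \Gamma_0(\zeta,\iota)=\lambda+A\iota-P(\zeta)+o(1)
\]
in $C^1$ on bounded sets. The letter $r$ stands for any bound of the form
\[
r=o(1)\,\sigma e^{-\alpha(h-h_\mu)}+C\mu^2e^{-bt}.
\]
In particular, terms of size $o(\sigma)V$ are $O(r)$.

\subsection{Traveling pulses and their stability}

A single pulse on $\cM$ obeys \eqref{ode} with $V=r=0$. By the implicit function theorem, the system for $(\zeta,\zeta',\iota)$ has two equilibria, with
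\[
\iota=\iota_\pm=1+o(1),\qquad\zeta=\pm\big((\lambda+A)/a_0\big)^{1/(2m)}+o(1).
\]
They define $\Phi^s_e$ (sign $+$) and $\Phi^u_e$ (sign $-$), centered at $X=0$. The second is unstable because $\Gamma_\zeta>0$ there. For the first we use the following lemma, which also applies during a collision.

\begin{lemma}\label{lyap}
Consider \eqref{ode} on a bounded set on which $\lambda+A\iota-BV$ has a positive lower bound. Let $\zeta_-<0<\zeta_+$ be the zeros of $\Gamma$, and put $d_\pm=|\zeta-\zeta_\pm|+|\zeta'|$. There are bounded functions $\cE_\pm$, with $\cE_+\asymp d_+^2$ for small $d_+$, such that
\begin{equation}\label{E}
\cE_\pm'\le-b\omega\min(d_+,d_-)^2-(\zeta-\zeta_\pm)(A\iota-BV)'+o(1)d_\pm(|\iota'|+|V'|)+Cr.
\end{equation}
If moreover $V$ and $|\iota-1|$ are small, then $\Lambda_\pm=\cE_\pm+(\iota-\iota_\pm)^2$ satisfies
\begin{equation}\label{Lam}
\Lambda_\pm'\le-b\omega\min(d_+,d_-)^2-\tfrac\mu\omega(\iota-\iota_\pm)^2+C\tfrac\mu\omega d_\pm^2+C(\sigma V+r).
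\end{equation}
\end{lemma}

\begin{proof}
For a small constant $b_1>0$, set $j=1/k-b_1P_\zeta$ and
\[
\cE_\pm=\tfrac12\zeta'^2-\int_{\zeta_\pm}^\zeta\Gamma\,d\zeta-\omega j\,\Gamma\zeta' .
\]
Differentiation gives the last three terms of \eqref{E}, together with
\[
-\omega\big[b_1(P_\zeta^2-P_{\zeta\zeta}\Gamma)+o(1)\big]\zeta'^2-\omega(j+o(1))\Gamma^2 .
\]
Where $|\Gamma|$ is small, $P_\zeta^2-P_{\zeta\zeta}\Gamma$ has a positive lower bound. Elsewhere the second term dominates if $b_1$ is small. So this expression is at most $-b\omega(\Gamma^2+\zeta'^2)$, which proves \eqref{E}.

Next, $\iota'=2\frac\mu\omega N\iota+O(\sigma V+r)$ and $N=-(1+o(1))(\iota-\iota_\pm)+O(d_\pm+V)$. Young's inequality gives \eqref{Lam}.
\end{proof}

Since $\mu/\omega=o(\omega)$, a single pulse near the STP satisfies $\Lambda_+'\le-b\frac\mu\omega\Lambda_+$. Together with the exponential attraction of $\cM$, this proves Theorem \ref{main}(i).

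\subsection{Symmetric collision}

We first describe the motion of the centers.

\begin{lemma}\label{motion}
Fix $M$, and suppose that $|\zeta|+|\zeta'|\le M$ on $[0,s_1)$, where $s_1\le\infty$. On this interval $h\ge h_\mu-1$,
\[
q_1^2+V=\cos^2\vartheta+o(1),\qquad\iota+V=1+o(1),\qquad\int\sigma e^{-\alpha(h-h_\mu)}ds\le C.
\]
In particular $\int r\,ds=o(1)$. If $s_1=\infty$, then $q_1$ changes sign, $h\to\infty$, and $q=(\cos\vartheta,\sin\vartheta)+o(1)$ for large $s$.
\end{lemma}

\begin{proof}
Fix a large $l$. The term $\frac\mu\omega Nq$ does not turn $q$, and it drives $|q|$ toward $1+o(1)$. While $h\ge h_\mu+l$ and $q_1\le-\frac12\cos\vartheta_0$, we may use $h$ as the variable of integration. The other terms in $q'$ then have integral $O(e^{-\alpha l})+o(1)$. Hence the orbit reaches $h=h_\mu+l$ with $q=(-\cos\vartheta,\sin\vartheta)+O(e^{-\alpha l})+o(1)$, unless the interval ends first.

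In the time $\sigma s$, the equations for $x=h-h_\mu$ and $q$ converge on bounded intervals to
\[
\dot x=q_1,\qquad\dot q=\alpha e^{-2\alpha x}\mathbf e_1 .
\]
This system conserves $q_2$ and $q_1^2+e^{-2\alpha x}$. Its orbit returns to $x=l$ in bounded time, with $q_1$ reversed. From then on the first argument applies with $q_1\ge\frac12\cos\vartheta_0$. Let $\mu\to0$ and then $l\to\infty$.
\end{proof}

\begin{lemma}\label{conv}
If $|\zeta|+|\zeta'|\le M$ for all $s\ge0$, the outcome is preservation or is critical.
\end{lemma}

\begin{proof}
By Lemma \ref{motion}, \eqref{Lam} holds for large $s$, and $\sigma V+r$ is integrable. Suppose that $d_+$ is below a small fixed constant at arbitrarily late times. Near $d_+=0$ we have
\begin{equation}\label{trap}
\Lambda_+'\le-b\tfrac\mu\omega\Lambda_++C(\sigma V+r).
\end{equation}
This traps the orbit and gives $\Lambda_+\to0$.

Otherwise $\min(d_+,d_-)\ge bd_-$ for large $s$. Since $\Lambda_-$ is bounded, \eqref{Lam} shows that $d_-^2+(\iota-\iota_-)^2$ is integrable. It is uniformly continuous, so it tends to $0$.

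In both cases $q/|q|$ converges, since its derivative is $O(\sigma V+r)$. Finally, $\varrho\to0$ by \eqref{rho}.
\end{proof}

\subsubsection{The preservation region}

\begin{proposition}\label{pres}
If $\lambda\ge\lambda_*(\vartheta)+\eps$, then $d_+=o(1)$ for all time, and the outcome is preservation.
\end{proposition}

\begin{proof}
Initially $d_+=o(1)$. While $d_+$ is small, Lemma \ref{motion} gives
\[
\lambda+A\iota-BV=\lambda+A-(A+B)V+o(1)\ge\eps/2,
\]
so Lemma \ref{lyap} applies. By \eqref{ode},
\[
(A\iota-BV)'=2\alpha(A+B)\sigma q_1V+O(\tfrac\mu\omega+r),\qquad
-(\zeta-\zeta_+)=\frac{\zeta''}{P_\zeta(\zeta_+)}+O(d_+^2)+o(1).
\]
The product of the two leading terms is $\sigma\Upsilon\zeta''$, where $\Upsilon=2\alpha(A+B)q_1V/P_\zeta(\zeta_+)$. We have $\Upsilon=O(V)$ and $\Upsilon'=o(1)V$. Hence $\tilde\cE=\cE_+-\sigma\Upsilon\zeta'$ satisfies
\begin{equation}\label{adi}
\tilde\cE'\le(-b\omega+C\sigma V)\tilde\cE+C(\tfrac\mu\omega+r).
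\end{equation}
Now $\int\sigma V\,ds\le C$, $\int r\,ds=o(1)$ and $\mu/\omega^2=Z/k=o(1)$. Gronwall's inequality gives $\cE_+=o(1)$, so $d_+$ stays small forever. Lemma \ref{conv} concludes the proof.
\end{proof}

\subsubsection{The annihilation region}

\begin{proposition}\label{ann}
There are constants $M_0<M_1$ such that the following holds for small $\mu$. As long as $\zeta>-M_0$, we have $|\zeta|+|\zeta'|\le M_1$. If $\zeta$ reaches $-M_0$, the outcome is annihilation and \eqref{weak} holds.
\end{proposition}

\begin{proof}
For $|c|\le3c_0$ and $h\ge h_\mu-2$, the terms $G_1\nu$, $G_2|c|^2$ and $k\mu BV$ have total size at most $C_1k\mu$, where $C_1$ depends only on $J$. Choose $M_0$ with $P(M_0)\ge10C_1$.

\emph{Step 1: the bound before $\zeta=-M_0$.} On bounded intervals of $s$, bounded solutions of \eqref{ode} are approximated by solutions of $\zeta''=\lambda'-P(\zeta)$, with a constant $|\lambda'|\le C_1$. The equilibria of this conservative equation lie in $(-M_0,M_0)$, and its energy is proper on $\{\zeta\ge-M_0-1\}$. So for large $M_2$, every orbit that starts with $\zeta\ge-M_0$ and $|\zeta|+|\zeta'|=M_2$ crosses $\zeta=-M_0-1$. By compactness, the crossing times and the orbit segments are uniformly bounded. Applying this at the first time when $|\zeta|+|\zeta'|=M_2$ gives $M_1$.

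\emph{Step 2: escape to a fixed distance.} Let $t_1$ be the first time with $z=-M_0Z$. There $y\le0$, and $|c|\le(1+o(1))c_0$ and $h\ge h_\mu-1$ by Lemma \ref{motion}. Take $M_3$ large and then $\rho_0$ small, both independent of $\mu$. Continue the solution as long as
\begin{equation}\label{boot}
z\ge-\rho_0,\qquad-M_3|z|^{m+1/2}\le y\le0,\qquad|c|\le3c_0,\qquad h\ge h_\mu-2 .
\end{equation}
Proposition \ref{int} applies with $\rho=M_1|z(t)|/M_0$. By Proposition \ref{nf}, \eqref{R} and the choice of $M_0$,
\[
-2ka_0z^{2m}\le\ddot z\le-\tfrac12ka_0z^{2m}.
\]
Integration gives, with constants independent of $M_3$,
\begin{equation}\label{fall}
b\big(|z|^{2m+1}-(M_0Z)^{2m+1}\big)\le y^2\le C|z|^{2m+1}.
\end{equation}
Consequently this stage lasts a time $O(\sqrt{Z/\mu})$, and during it
\[
\int|z|^mdt\le C,\qquad\int|\cF|\,dt\le C\rho_0+o(1).
\]
By \eqref{rho}, the forcing terms in $\dot c$ have integral $O(\sqrt\mu\,Z^{1/4}+\mu^{7/8})=o(c_0)$. So $|c|\le2c_0$, and $h$ changes by $O(\sqrt Z)$. Therefore \eqref{boot} can end only through $z=-\rho_0$. It does so at a finite time $t_2$.

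\emph{Step 3: extinction.} Take any sequence of such collisions with $\mu\to0$, and shift time by $t_2$ and space by $X(t_2)$. The upper bound in \eqref{fall} gives $t_2-t_1\to\infty$. The quantities $\varrho$, $c$ and the forcing terms tend to $0$. Hence a subsequence of $U^R$ converges in $Y$, locally uniformly for $t\le0$, to a solution $U_\infty$ on $\cM$ with $\nu=\mu=0$ and $X=c=0$.

This solution is radial. It has $z(0)=-\rho_0$ and $-y\asymp|z|^{m+1/2}$, so it is nonconstant and tends to $\bQ$ as $t\to-\infty$. By Proposition \ref{global}, $U_\infty(t)\to0$ as $t\to\infty$.

Fix $t_3$ so large that $U_\infty(t_3)$ is as small as we wish. Since $h(t_2)\to\infty$, the sum $(1+\cR)U_\infty(t,\cdot-X(t_2))$ solves \eqref{red} on $[0,t_3]$ up to an error $o(1)$ in $L^2$. By continuous dependence it is within $o(1)$ of $U(t_2+t)$. So $U(t_2+t_3)$ is small. By the uniform stability of $0$, the solution stays small and tends to $0$.

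Up to time $t_2+t_3$, the solution is within $o(1)$ of a sum of two profiles from a compact subset of $Y$, centered at distance at least $h_\mu-2$ from $\{x_1=0\}$. This gives \eqref{weak}. The sequence was arbitrary, so both conclusions hold for all small $\mu$.
\end{proof}

\subsubsection{Transition from annihilation to preservation}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was proved above. Part (ii) follows from Proposition \ref{ann} and Lemmas \ref{motion} and \ref{conv}. If $\zeta$ never reaches $-M_0$, then \eqref{weak} holds because $U^R=\bQ(\cdot-X)+o(1)$ and $h\ge h_\mu-1$.

The preservation statement in (iii) is Proposition \ref{pres}. Let $\lambda\le\lambda_*-\eps$, and suppose that $\zeta$ never reaches $-M_0$. Then $|\zeta|+|\zeta'|\le M_1$ forever, and by Lemma \ref{motion} we have $q_1=0$ at some $s_0$. On $[s_0,s_0+5M_1/\eps]$ we have $V=\cos^2\vartheta+o(1)$, so
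\[
\zeta''=\lambda-\lambda_*-P(\zeta)+o(1)\le-\eps/2 .
\]
This contradicts $|\zeta'|\le M_1$. Hence the outcome is annihilation.

In (iv) the data depend continuously on $\lambda$. Annihilation is an open condition because $0$ is stable. Preservation is also open. Indeed, it gives a finite time at which $d_+$ is small, $h$ is large and the pulses are receding. The same then holds for nearby $\lambda$, and \eqref{trap} traps those orbits.

Let $\lambda_c$ be the least $\lambda\ge\lambda_*-\eps$ without annihilation. By (iii) and openness, $|\lambda_c-\lambda_*|<\eps$ and the outcome at $\lambda_c$ is not preservation. By (ii) it is critical. As $\lambda\uparrow\lambda_c$, the solutions follow the receding UTP pair for arbitrarily long times before they annihilate.
\end{proof}

\subsection{The system with positive $D_v$ and $\theta$}

\begin{proof}[Proof of Theorem \ref{pos}]
\emph{The pulse.} Fix $\mu$. Eliminating $v$ and $w$, a wave of speed $c$ in the direction $\mathbf e_1$ solves $\mathcal T(0)u+W_a'(u)=0$, where
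\[
\mathcal T(\varsigma)=\varsigma-c\partial_1-\Delta-k+k\big(1+\tau(\varsigma-c\partial_1)-D_v\Delta\big)^{-1}+\beta\big(1+\theta(\varsigma-c\partial_1)-\kappa^{-2}\Delta\big)^{-1}.
\]
The spectrum of the wave in $\operatorname{Re}\varsigma\ge-b$, with multiplicities, is that of the pencil $\mathcal T(\varsigma)+W_a''(u)$. For $D_v=\theta=0$, Theorem \ref{main}(i) shows that this spectrum is $\{0\}$ if $b=b(\mu)$ is small. The multiplicity is the dimension of the group orbit, namely $1$ for $n=1$ and $3$ for $n=2$. On functions even in $x_2$ it is $1$.

As operators from $H^2$ to $L^2$, with or without the weight, $\mathcal T$ and $\partial_c\mathcal T$ are norm-continuous at $D_v=\theta=0$, locally uniformly in $\varsigma$. As in \eqref{lin}, $\mathcal T(0)+a$ is invertible in the weighted space, so the linearization has index zero there. The implicit function theorem, with a phase condition, therefore continues the STP in weighted $H^2$.

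The two resolvents in $\mathcal T$ are uniformly bounded, so the pencil is invertible for large $|\varsigma|$ in the half-plane. By the operator Rouch\'e theorem \cite{GS}, the total multiplicity there does not change. It is exhausted by the symmetries. The center manifold of the pulse is thus its group orbit, and the pulse is orbitally asymptotically stable.

\emph{The collision.} Split the solution with the forcing \eqref{f}. Define $\tilde v$ by $\tau\tilde v_t=u^R-\tilde v$ and $\tilde v(0)=v^R(0)$. Then $(u^R,\tilde v)$ solves \eqref{red} with the forcing $f+\tilde f$, where
\[
\tilde f=k(\tilde v-v^R)+\beta(Ku^R-w^R).
\]
We use the bound $\|(e^{tD_v\Delta}-1)\psi\|\lesssim\sqrt{tD_v}\|\psi\|_{H^1}$ and the equation
\[
\theta(w-Ku)_t=-K^{-1}(w-Ku)-\theta Ku_t .
\]
Since $K\Delta$ is bounded, Duhamel's formula gives, as long as the solution is bounded,
\begin{equation}\label{ft}
\|\tilde v-v^R\|+\|Ku^R-w^R\|\lesssim\mu^3e^{-bt}+(\sqrt{D_v}+\theta)\sup_{t'\le t}e^{-b(t-t')}\|(u^R,\tilde v)(t')\|_Y .
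\end{equation}
Here $D_v$ and $\theta$ are taken so small that the initial terms are $O(\mu^3)$. The same estimate holds with the weight $e^{\delta|x-X|}$, because $\delta<\kappa$. It also holds for the total solution. If $\sqrt{D_v}+\theta\le\mu^3$, then $\tilde f=O(\mu^3)$. Its only effect in Appendix \ref{appB} is to replace $\mu^3e^{-bt}$ by $\mu^3$ in \eqref{R} and \eqref{rho}.

By symmetry, $q$ is parallel to $\mathbf e_1$. The new term in $q'$ is $o(\mu/\omega)$. It is absorbed in the $o(1)$ of $N$ where $|q|\ge\frac12$, and it is $o(\sigma)$ during the collision. So Lemma \ref{motion} holds. The new term in $\zeta''$ is $O(\mu^2)$, which is absorbed in the term $\mu/\omega$ of \eqref{adi}. For $\lambda>B$ we conclude that $d_+=o(1)$ forever, and the pulses rebound and recede.

For $\lambda<B$, the proofs of Proposition \ref{ann} and Theorem \ref{main}(iii) apply unchanged up to time $t_2+t_3$, when the solution is small. From then on, \eqref{lin} and \eqref{ft} for the total solution give exponential decay.
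\end{proof}

\section{Conclusion and outlook}\label{sec:out}

\begin{itemize}
\item \textbf{Relation to the drift--Hopf scenario.}
By \eqref{char}, the standing pulse has a Hopf bifurcation at $\ell(z)=\mu$, with frequency $\sqrt{\mu/\tau}$. The drift, Hopf and saddle-node curves thus meet at our base point. This is the combination proposed in \cite{NTU}, but with vanishing Hopf frequency. Our parameters are not those of the simulations in \cite{NTU}, and we do not treat a drift--Hopf point with nonzero frequency.

\item \textbf{The transition layer.}
The outcome is determined outside an interval of $\lambda$ of length $o(1)$. We have not shown that $\lambda_c$ is unique. The mode $\zeta$ is only weakly damped, so the outcome might alternate inside this interval.

\item \textbf{Asymmetric collisions.}
For two spots without mirror symmetry, the reduced equations suggest that one spot can reach the fold first, and that its disappearance can save the other. Proving this would be a first step toward the dynamics of many spots.
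\end{itemize}

\appendix

\section{Proof of Proposition \ref{fold}}\label{appA}

The notation of this appendix is local. Here $o(1)$ refers to $\kappa\to0$, and constants do not depend on $\kappa$. Write $a=\frac12-6\gamma$, so that
\[
W_a=W-\gamma\Psi,\qquad W=\tfrac14u^2(1-u)^2,\qquad\Psi=3u^2-2u^3 .
\]
Let $I(u)=\int(\frac12|\nabla u|^2+W(u))$. Let $\Theta$ be the front from $1$ to $0$ with $\Theta''=W'(\Theta)$ and $\Theta(0)=\frac14$, and put $\sigma=\int\Theta'^2=1/(6\sqrt2)$. On a line, a passage between values $s_1,s_2\in[0,1]$ costs at least $\sigma|\Psi(s_1)-\Psi(s_2)|$ in $I$. We write $|B_R|$ and $|S_R|$ for the volume and perimeter of a ball. Define
\[
\begin{array}{lllll}
n=1:&\eps^2=\beta\kappa/2,&I_1=2.8\,\sigma,&\gamma_1=\sqrt\sigma\,\eps,&(e_0,e_1)=(2\sigma,\,2.3\,\sigma),\\[2pt]
n=2:&\eps^3=\beta\kappa^2|\log\kappa|/(12\pi),&I_1=1/\eps,&\gamma_1=\eps,&(e_0,e_1)=(2\sqrt\pi\sigma,\,\tfrac12).
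\end{array}
\]
Then $e_0<e_1$ and $\kappa\ll\eps\ll\beta$. The kernel of $K$ is $\frac\kappa2e^{-\kappa|x|}$ or $\frac{\kappa^2}{2\pi}K_0(\kappa|x|)$. So $\eps^{-n-1}\beta K(x/\eps)$ tends to $1$ in $L^1_{\rm loc}$, and it is at least $1-o(1)$ on bounded sets. We work with $0\le\gamma\le\gamma_1$ in
\[
\cD=\{u\in H^1_{\rm rad}:I(u)\le I_1\}.
\]

\subsection*{Step 1: an energy barrier}

For $u\in\cD$ there is a set $\Omega$ such that, pointwise,
\[
|u-1_\Omega|^2+|\Psi(u)-1_\Omega|\le CW(u).
\]
For $n=2$ take $\Omega=\{u>\frac12\}$, which lies in $B_{C/\eps}$ by the cost of a passage. For $n=1$ take the smallest interval containing $\{u\ge0.9\}$. Each half-line has only $1.4\sigma$ available, so $u>0.1$ on this interval. With $M=\eps^n|\Omega|$ we get
\[
\eps^{n-1}E(u)\ge\eps^{n-1}I(u)-\tfrac\gamma\eps M+(\tfrac12-o(1))\eps^{n-1}\beta\ip{1_\Omega}{K1_\Omega}-o(1).
\]
For $n=1$ we have $\beta\ip{1_\Omega}{K1_\Omega}\ge(1-o(1))M\min(M/2,10)$. So in both dimensions, a bound $\eps^{n-1}E\le C$ gives $\Omega\subset B_{C'/\eps}$, a bound on $u$ in $H^1$ for fixed $\kappa$, and
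\begin{equation}\label{low}
\eps^{n-1}E(u)\ge\eps^{n-1}I(u)-\tfrac\gamma\eps M+\tfrac12M^2-o(1).
\end{equation}
In particular,
\begin{equation}\label{bar}
\eps^{n-1}E(u)\ge e_1-o(1)\qquad\text{if }I(u)=I_1 .
\end{equation}

\subsection*{Step 2: a critical point for $\gamma=\gamma_1$}

The function $\Theta(|x|-R)$ with $\eps^n|B_R|=\gamma_1/\eps$ lies in $\cD$. Its value of $\eps^{n-1}E$ tends to $1.5\sigma$ for $n=1$, and to $e_0-\frac12<0$ for $n=2$.

Minimize $E$ over $\cD$, adding for $n=1$ the constraint $\eps\int_{|x|<1/\eps}u\ge\sqrt\sigma/2$. A minimizer exists by Step 1 and Fatou's lemma, since $W_a(u)\ge0$ outside a fixed ball. It is nonzero, and $I<I_1$ by \eqref{bar}. Equality in the extra constraint would give $M=\sqrt\sigma/2+o(1)$, hence $\max u\ge1-o(1)$ and $I\ge2\sigma-o(1)$. Then \eqref{low} would give $E\ge1.625\sigma-o(1)$, which is too large. So the minimizer is a critical point.

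\subsection*{Step 3: every nonzero critical point in $\cD$ is a droplet}

We use a comparison estimate. Suppose that $(-\Delta+q+\beta K)\psi=j$, with $q\ge\frac16$ bounded and $j$ bounded and compactly supported. Let $G=(\frac16-\Delta)^{-1}$. Kato's inequality gives $|\psi|\le G(|j|+\beta K|\psi|)$, and iteration gives
\begin{equation}\label{kato}
|\psi|\le G|j|+\psi_1,\qquad\|e^{\delta|x|}\psi_1\|_{L^p}\le C\beta\|e^{\delta|x|}j\|_{L^p}\quad(p=1,\infty).
\end{equation}

Let $u\in\cD$ be a nonzero critical point, and let $w=Ku$ and $r=|x|$. The maximum principle gives $-o(1)\le u\le1+o(1)$, so $\Delta u=W'(u)+o(1)$ uniformly. We have $W_a'(u)/u\ge\frac16$ for $u\le\frac14$, so testing with $u$ shows that $\max u>\frac14$. Let $R$ be the last radius at which $u=\frac14$.

Suppose that $R$ stays bounded along a sequence $\kappa\to0$. A limit is then a nonzero decaying radial solution of $\Delta u=W'(u)$. For it, $\frac12u'^2-W(u)$ is nonincreasing from $-W(u(0))$ to $0$. This forces $u(0)\in\{0,1\}$ and a constant solution, a contradiction. Hence $R\to\infty$, and $u(R+\cdot)\to\Theta$ in $C^1_{\rm loc}$.

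Apply \eqref{kato} to $u$, with $q=W_a'(u)/u$ outside $B_R$ and $q=1$ inside. Whenever $\kappa R\to0$, it gives
\begin{equation}\label{tail}
e^{\delta r}|u|\le Ce^{-b(r-R)}+C\beta\quad(r\ge R),\qquad\int_{r>R}e^{\delta r}|u|\,dx=o(R^n).
\end{equation}
At a local minimum of $u$ we have $W'(u)\ge-o(1)$. So either $u\ge1-o(1)$ there, or $u\le\frac12+o(1)$. We exclude the second case for $r<R$, and we bound $R$. We use
\[
\mathfrak h=\tfrac12u'^2-W_a(u)-\beta uw+\tfrac\beta2(w^2-\kappa^{-2}w'^2),\qquad
\mathfrak h'=-\tfrac{n-1}r(u'^2-\beta\kappa^{-2}w'^2),\qquad \mathfrak h(\infty)=0.
\]

\emph{Case $n=1$.} The layer at $R$ uses $\sigma-o(1)$ of the available $1.4\sigma$. A low minimum would cost another $\sigma/2-o(1)$, so there is none. The identity $\mathfrak h(0)=0$ gives
\[
\beta w(0)\big(u(0)-\tfrac12w(0)\big)=-W_a(u(0))\le\gamma .
\]
Also $1-e^{-\kappa R}-o(1)\le w(0)\le1+o(1)$. Since $\gamma\ll\beta$, we get $\kappa R\to0$. Then \eqref{tail} gives $\beta w(0)=(1+o(1))\eps^2|B_R|$.

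\emph{Case $n=2$.} Here $R\le C/\eps$ because $I\le I_1$. So $\kappa R\to0$ and $\|u\|_{L^1}\le CR^2$. Rearrangement and the equation for $w$ give
\[
\beta|w|\le C\eps,\qquad|w'|\le C\kappa^2\min(r,R^2/r).
\]
Since $\beta\kappa^2R^3\to0$ and $\eps\ll\beta$, the quantities $\beta w^2$, $\beta\kappa^{-2}w'^2$ and $\int\beta\kappa^{-2}w'^2dr/r$ are $o(1/R)$. Integrating $\mathfrak h'$, we find at every zero of $u'$ in $[0,R)$ that
\[
-W_a(u)-\beta uw\ge(\sigma-o(1))/R .
\]
If $u\le\frac12+o(1)$ there, the left side is at most $-bu^2+C\eps|u|=O(\eps^2)$, which is impossible. So there is no low minimum. At $r=0$ the inequality gives $\gamma-\beta u(0)w(0)\ge(\sigma-o(1))/R$. Thus $R\asymp1/\eps$, and $\beta w(0)=(1+o(1))\eps^3|B_R|$.

In both cases we have proved
\begin{equation}\label{drop}
\|u-\Theta(r-R)\|_{L^\infty}\to0,\quad\|e^{\delta r}(u-1_{B_R})\|_{L^1}=o(R^n),\quad\eps^{n+1}|B_R|\le(1+o(1))\gamma .
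\end{equation}
In particular $\gamma>0$. Test the equation with $u-1_{B_R}$ times the square of a cutoff that vanishes for $|r-R|\le l$. Since $\|\beta w\|^2\le C\beta\eps R^n=o(R^{n-1})$, the part of $I$ outside the layer is at most $(Ce^{-bl}+o(1))|S_R|$. Hence $I(u)=(\sigma+o(1))|S_R|$. By \eqref{drop}, \eqref{low} is an equality up to $o(1)$ with $M=\eps^n|B_R|\le\gamma/\eps+o(1)$. Therefore
\begin{equation}\label{upp}
\eps^{n-1}E(u)\le\eps^{n-1}I(u)+o(1)\le e_0+o(1).
\end{equation}

\subsection*{Step 4: the choice of $Q$, and (P3)}

Fix a small $\kappa$. Consider $u_j\in\cD$ and $\gamma_j\in[0,\gamma_1]$ with $\eps^{n-1}E(u_j)\le1$ and $\|E'(u_j)\|\to0$. The sequence is bounded in $H^1$ by Step 1.

It also tends to $0$ uniformly as $|x|\to\infty$. For $n=2$ this follows from radial symmetry. For $n=1$, failure would give, after translation to infinity, a nonzero solution in $H^1$ with $u\le0.9$. This is impossible: the first part of Step 3 shows, without using evenness, that such a solution is close to $\Theta$ on a long interval around its last crossing of $\frac14$.

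So $g(u_j)$ is precompact in $L^2$, and $u_j=(-\Delta+a_j+\beta K)^{-1}(g(u_j)+o(1))$ is precompact in $H^1$.

The set $\mathcal S$ of pairs $(u,\gamma)$, with $u\in\cD$ a nonzero critical point and $\gamma\in[0,\gamma_1]$, is therefore compact. It is nonempty by Step 2. Choose $(Q,\gamma_*)\in\mathcal S$ by first minimizing $\gamma$, then minimizing $E$, and then maximizing $\|u\|$. Put $a_*=\frac12-6\gamma_*$.

By \eqref{bar} and \eqref{upp}, the component $\mathcal C$ lies in $\{I<I_1\}$. Boundedness, compactness and the minimality of $E(Q)$ give (P3). Moreover $L$ has a radial kernel. Otherwise the implicit function theorem would continue $Q$ to smaller $\gamma$.

\subsection*{Step 5: the spectrum}

Decompose into even and odd functions for $n=1$, and into angular modes $j\ge0$ for $n=2$. The operator $-\partial^2+W''(\Theta)$ on the line is nonnegative, with a simple isolated eigenvalue $0$. Away from the layer, $W_a''(Q)\ge\frac13$. Since $K\ge0$, localization with a slowly varying partition of unity shows that $L$ has at most one spectral value below a constant $b>0$ in each sector, counted with multiplicity.

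In the radial sector this value is $0$, with an eigenfunction $\varphi$. In the odd sector, or the sector $j=1$, it is $0$, with eigenfunction $Q'$.

For $n=2$ and $j\ge2$ we have $L_j\ge L_1+3r^{-2}-\beta K_{(1)}$, where $K_{(1)}$ is $K$ in the sector $j=1$. Write $\psi=tQ'+\psi^\perp$ with $\psi^\perp\perp Q'$. We use
\[
\ip{K_{(1)}Q'}{Q'}=\ip{K\nabla Q}{\nabla Q}\le\kappa^2\|Q\|^2\le C\kappa^2R^2,\qquad\int_{r>R/2}r^{-2}Q'^2dx\ge b/R .
\]
These give
\[
\ip{L_j\psi}{\psi}\ge t^2\big(b/R-C\beta\kappa^2R^2\big)+\big(b-CR^{-2}-2\beta\big)\|\psi^\perp\|^2 .
\]
Both coefficients are positive because $\beta\kappa^2R^3\to0$. This proves (P1), except for the normalization.

\subsection*{Step 6: the signs, and the order of the fold}

Apply \eqref{kato} to $\varphi$ with $q=\max(W_a''(Q),\frac16)$. The source is supported in $|r-R|\le C$, so $\sup|\varphi|$ is comparable to its supremum over the layer. The local limit there is a nonzero bounded solution of the linearized front equation, hence a multiple of $\Theta'$. After scaling $\varphi$,
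\[
\|e^{\delta r}(\varphi+\Theta'(r-R))\|_{L^1}=o(|S_R|).
\]
Combine this with \eqref{tail}, \eqref{drop}, $\alpha<2\delta$ and $g(1)=a_*\to\frac12$. We obtain
\[
T\sim\tfrac12|B_R|,\qquad T_\varphi\sim\tfrac12|S_R|,\qquad\ip{Q(1-Q)}{\varphi}\sim\tfrac16|S_R|,\qquad\ip{Q}{\varphi}\sim\tfrac12|S_R| .
\]
Differentiating the steady equation under dilations gives $L(x\cdot\nabla Q)=-2\Delta Q+2\beta\kappa^{-2}\Delta K^2Q$. Pairing with $\varphi$ yields
\[
\ip{\nabla Q}{\nabla\varphi}=\beta\ip{(K-K^2)Q}{\varphi}\sim\tfrac n2\,\eps^{n+1}|B_R||S_R|>0 .
\]
For $n=1$ we used that $K-K^2$ has kernel $\frac\kappa4(1-\kappa|x|)e^{-\kappa|x|}$. For $n=2$ we used that the kernel of $K^2$ is at most $\kappa^2/(4\pi)=o(\eps^3/\beta)$. A positive rescaling of $\varphi$ now gives (P1) and (P4).

Since $\ip{Q(1-Q)}{\varphi}\ne0$, the analytic implicit function theorem gives the curve in (P2). The minimality of $\gamma_*$ gives $\nu_0\ge0$. If $\nu_0\equiv0$, all the $Q_z$ would have the same $\gamma$ and the same energy. But $\frac d{dz}\|Q_z\|^2=2\ip{Q}{\varphi}\ne0$ at $z=0$, contrary to the choice of $Q$. So $\nu_0$ vanishes to a finite even order, with a positive leading coefficient. \qed

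\section{Proof of Proposition \ref{int}}\label{appB}

\subsection*{Tails and the leading force}

The Green function $G_*$ of $-\Delta+a_*+\beta K$ has Fourier symbol
\[
\frac{\kappa^2+|\xi|^2}{(\alpha^2+|\xi|^2)(\alpha_2^2+|\xi|^2)},\qquad\kappa<\alpha<\alpha_2 .
\]
Hence $G_*(x)\sim-C|x|^{-(n-1)/2}e^{-\alpha|x|}$. We have $Q=G_**g(Q)$, and $g(Q)/Q\to0$ at infinity. A contraction argument in weighted norms shows that $Q$ and its derivatives are $O(e^{-\alpha'|x|})$ for each $\alpha'<\alpha$. The same holds for $\varphi$, and uniformly for $Q_z$ and $\partial_zQ_z$ when $z$ is small.

Put $S(h)=-G_*(2h\mathbf e_1)$ and $Q^L=Q(\cdot+2h\mathbf e_1)$. Since $g(Q)=O(e^{-2\alpha'|x|})$, the convolution formula gives, for fixed $x$ and $h\to\infty$,
\[
Q^L\sim-TS(h)e^{-\alpha x_1},\qquad\partial_hQ^L\sim-2\alpha Q^L .
\]
Both functions are bounded by $CS(h)e^{\alpha|x|}$ on $\{x_1>-h\}$. Let
\[
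f_0=1_{\{x_1>-h\}}\big[g(Q+Q^L)-g(Q)-g(Q^L)\big]=1_{\{x_1>-h\}}\big(g'(Q)-3QQ^L\big)Q^L,
\]
with $a=a_*$. Dominated convergence and an integration by parts give
\[
\ip{f_0}{\varphi}\sim-TT_\varphi S(h),\qquad-\ip{f_0}{\partial_1Q}\sim\alpha T^2S(h).
\]
For $n=2$, $\ip{f_0}{\partial_2Q}=0$ by symmetry.

Define $V=-\ip{f_0}{\varphi}/(\mu B\|\varphi\|^2)$. The asymptotics of $dV/dh$ follow in the same way, since the boundary term at $x_1=-h$ is $O(e^{-3\alpha'h})$. By \eqref{AB} and \eqref{Dxi},
\[
kD\xi(Q)f_0=\big((1+o(1))\alpha c_0^2V\mathbf e_1,\ -k\mu BV\big).
\]
These are the forces in \eqref{forced}.

\subsection*{Remainders}

Fix $\alpha'<\alpha$ close to $\alpha$, and write $U^R(\cdot+X)=\bQ_z+\eta$. We argue on the maximal interval on which $\|\eta\|_\delta\le1$ and $\varrho\le\sqrt\mu$. The estimates below improve both bounds.

The forcing \eqref{f} contains the factor $u^Ru^L$. On $\{x_1>0\}$, the distance to the left center is at least $h$, and the distances to the two centers add up to at least $2h$. Sobolev's inequality therefore gives
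\begin{align}
\|f\|&\lesssim e^{-2\alpha'h}+e^{-2\delta h}\|\eta\|_\delta,\label{b1}\\
\|f(\cdot+X)-f_0\|&\lesssim\rho e^{-2\alpha'h}+e^{-2\delta h}\|\eta\|_\delta,\label{b2}\\
\|e^{\delta|x-X|}f\|&\lesssim e^{-\alpha'h}+e^{-\delta h}\|\eta\|_\delta.\label{b3}
\end{align}
Compare $U^R$ with unforced solutions on consecutive time intervals of a fixed large length. The attraction of $\cM$ gives
\begin{equation}\label{b4}
\varrho(t)\lesssim\mu^3e^{-bt}+\sup_{t'\le t}e^{-b(t-t')}\|f(t')\| .
\end{equation}
Since $\delta>\frac78\alpha$, we get $\varrho\lesssim\mu^{7/8}$. Hence
\[
\|\eta\|_Y\lesssim|c|+|y|+|\nu-\nu_0(z)|+\varrho\lesssim\rho^m .
\]

In the fixed frame, $\eta$ solves $\eta_t=\mathcal A\eta$ plus the source
\[
\big(g(Q_z+\eta_1)-g(Q_z)+(\nu-\nu_0(z))Q_z(1-Q_z)+f,\ 0\big)+c\cdot\nabla\bQ_z-y\,\partial_z\bQ_z,
\]
where the profiles are centered at $X$. The first difference has weighted $L^2$ norm at most $C\|\eta\|_Y(1+\|\eta\|_\delta)$. We apply \eqref{lin}. Moving the center of the weight costs a factor $e^{\delta|X(t)-X(t')|}$, which is absorbed because $c$ is small.

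For the STP itself, this argument on $(-\infty,0]$, with $f=0$ and truncated weights, gives $\|\eta\|_\delta\lesssim\sqrt\mu$. So the same bound holds initially for a collision. With \eqref{b3} we obtain
\[
\|\eta\|_\delta\lesssim\rho^m+e^{-\alpha'h_\mu}.
\]
Now $e^{-2\alpha h_\mu}=\mu^{1+o(1)}$ and $\rho^m\ge\sqrt\mu$. For $\alpha'$ close enough to $\alpha$, it follows that
\begin{equation}\label{b5}
e^{-2\alpha'h}\lesssim\mu Z^{-1/4}e^{-\alpha(h-h_\mu)},\qquad
e^{-2\delta h}\|\eta\|_\delta\lesssim\rho^m\mu^{7/8}e^{-\alpha(h-h_\mu)}.
\end{equation}
Since $\dot h$ is small, \eqref{b1} and \eqref{b4} show that $\varrho+\|f\|$ is bounded by the right side of \eqref{rho}.

Finally, compare \eqref{exact} at $U^R$ and at the point of $\cM$ with the same coordinates. These points differ by $O(\varrho)$. The part of \eqref{exact} without $f$ has zero derivative in $U$ at $\bQ$ when $\nu=\mu=0$, because $D\xi(Q)L=0$. Therefore
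\[
|R_1|+|R_2|\lesssim\rho(\varrho+\|f\|)+\|f(\cdot+X)-f_0\|
\lesssim\big(\rho\mu Z^{-1/4}+\rho^m\mu^{7/8}\big)e^{-\alpha(h-h_\mu)}+\mu^3e^{-bt},
\]
by \eqref{b2} and \eqref{b5}. This completes \eqref{rho}. Since $\mu=Z^{2m}$ and $Z\le\rho$, both terms in the bracket are at most $Z^{3/4}\rho^{2m}$, which gives \eqref{R}. \qed

\end{document}
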